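# 2n Pfaffian Quasiholes Realize Spinor Statistics Exactly on a Branched Cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayak and Wilczek conjectured that adiabatic interchange of $2n$ quasiholes in the $\nu=1/2$ Pfaffian state acts by a spinor representation of $SO(2n)$. Existing derivations assume plasma screening or a related hypothesis. We prove the statement without any such assumption, for explicit generators of the braid group on a cylinder with symmetric side tubes. The Berry holonomies, computed in the physical inner product, equal the spinor matrices times an explicit phase. The error is exponentially small in the spacing of the quasiholes, uniformly in the number of electrons. The result holds for every $n$, every even inverse filling and arbitrary tube circumferences. We do not prove independence of the path.

## 1. Introduction

The statistics of a quasiparticle is defined by adiabatic transport, and for Laughlin quasiholes it was computed in this way long ago [1]. For the Pfaffian state of Moore and Read [2], Nayak and Wilczek [3] found $2^{n-1}$ states of $2n$ quasiholes at fixed positions. They conjectured that an interchange acts on these states as a $\pi/2$ rotation in a spinor representation of $SO(2n)$.

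Much of this picture is now settled. The counting was confirmed in [4]. The conformal blocks are known for every $n$ [5,6]. Their monodromy is the spinor representation, which also governs vortices in a $p$-wave superconductor [7]. What remains is the hypothesis that the Berry holonomy equals this monodromy. It concerns inner products, which conformal field theory does not supply.

The strongest result is that of Bonderson, Gurarie and Nayak [6], who developed an idea of [8]. They derive the hypothesis from screening in an auxiliary plasma, for which the evidence is numerical [9]. Read [10] argues from a flow to a massive phase, and Seidel [11] from a coherent state ansatz. There are also direct numerical checks [12]. Very recently Seidel and Tang [13] proved a spectral gap for the bosonic parent Hamiltonian, announced one for fermions, and discussed the bearing of their method on screening.

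Here we shall compute the holonomy for the fermionic state with no assumption about screening or a gap. The freedom we use is the choice of surface. We first treat four quasiholes, where a symmetry makes the two fusion channels exactly orthogonal. We then show that a long tube of any circumference decouples what lies at its two ends. This carries the result to $2n$ quasiholes and also fixes the phases.

Several ingredients are borrowed. Interchange at a junction comes from Majorana wire networks [14], and the use of lattice symmetries of the occupation patterns from [11]. The matrix product form of the wavefunctions is due to [15]. Clustering on thin cylinders was proved for Laughlin states in [16]. Our Perron–Frobenius argument adapts [17].

## 2. Wavefunctions and Generalities

### 2.1 Quasihole states

Let $\nu=1/m$ with $m\ge2$ even, and let the number $N$ of electrons be even. Divide the quasiholes into two groups $S,\bar S$ of $n$ each, and put $p_S(z)=\prod_{a\in S}(z-\eta_a)$. The wavefunctions of [3] are

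$$
\Psi_S=\prod_{i<k}(z_i-z_k)^m\;{\rm Pf}\left(\frac{p_S(z_i)p_{\bar S}(z_k)+p_S(z_k)p_{\bar S}(z_i)}{z_i-z_k}\right). \tag{1}
$$

Their span has dimension at most $2^{n-1}$ [3,4]. It contains the $2^{n-1}$ conformal blocks $F_b$ of the electron and quasihole fields (Eq. (30) of [5]),

$$
V=\psi\,e^{i\sqrt m\,\phi},\qquad H=\sigma\,e^{i\phi/2\sqrt m}.
$$

These fields have weights $h=(m+1)/2$ and $s=1/16+1/8m$. We normalize the boson charge $Q$ so that $V$ carries $m$ and $H$ carries $1/2$.

Let $Z_j=\pm1$ according as quasiholes $j,j+1$ fuse to $1$ or $\psi$. On the space of blocks $Z_j=i\gamma_j\gamma_{j+1}$, where the $\gamma_a$ are the Dirac matrices of $SO(2n)$. Analytic continuation through a counterclockwise interchange gives [3,5,6]

$$
B_j=e^{2\pi i s}\,e^{-i\pi Z_j/4}=e^{2\pi i s}\exp\left(\frac\pi4\gamma_j\gamma_{j+1}\right). \tag{2}
$$

For $m=2$ the prefactor is $e^{i\pi/4}$.

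### 2.2 The surface

Set the magnetic length to one. Take a cylinder with coordinate $w=x+iy$ and circumference $L=2\pi/\kappa$, and put $z=e^{\kappa w}$. We attach side tubes at the real points

$$
X_k=\kappa t_k,\qquad t_k=kD+\frac m2,\qquad k=1,\dots,2n-1,\qquad D\in\frac12+m\mathbb N. \tag{3}
$$

One-electron states are holomorphic away from the $X_k$ and antiperiodic in $y$. Their squared norm is

$$
\int|f|^2\,e^{-x^2}\prod_k\omega(w-X_k)\,dx\,dy. \tag{4}
$$

The function $\omega(u)$ is positive, continuous for $u\ne0$, and **even**. It equals one outside a disc of diameter less than $L$. Near $u=0$ we write $u=r_*e^{\kappa'w'}$, with $w'=x'+iy'$, and require

$$
e^{-({\rm Re}\,u)^2}\omega(u)\,d^2u=C_0\,|u|^{2h}\,e^{-x'^2}dx'dy' . \tag{5}
$$

Here $r_*$ and $C_0$ are positive constants.

The substitution $f(X+u)=e^{Xu+X^2/2}\tilde f(u)$ moves the origin of the Landau gauge to $X$. We call this the local gauge. By (5), $u^h\tilde f$ is an ordinary lowest Landau level wavefunction on a tube of circumference $L'=2\pi/\kappa'$, which extends to $x'=-\infty$.

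Nothing more is assumed about the neck. For instance, one may glue the two Landau gauge potentials by a smoothed maximum, and take half its Laplacian as the area element. The field is then uniform on the whole surface.

The orbital $e^{\kappa\lambda w}$, with $\lambda\in\mathbb Z+\frac12$, is centered at $x=\kappa\lambda$. We therefore measure distance in orbitals, by $t=x/\kappa$ and $t'=x'/\kappa'$. The many-electron states are

$$
\Phi_b=F_b\,\prod_i z_i^{\,h}\prod_k\left(z_i-e^{\kappa X_k}\right)^{-M},\qquad M\in2m\mathbb N. \tag{6}
$$

They fill the side tubes down to $t'=-M$, and the main tube from $t=0$ to $t_R=mN+n-(2n-1)M$. We require $M\ge D$ and $t_R\ge2nD+m$.

### 2.3 The result

Initially quasihole $a$ sits at $t=t_a-D/2$, $y=0$, with $t_{2n}$ also given by (3). To interchange quasiholes $j$ and $j+1$ we keep them at $X_j\mp u$ and move $u$ in three steps.

1. Decrease $u$ along the real axis from $\kappa D/2$. The two quasiholes enter the side tube on opposite sides and descend to $t'=-D/2$.
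2. Follow a straight line in the $(x',y')$ plane, on which $y'$ increases by $L'/2$ and $t'$ decreases by $2m$. This is half a turn of a helix, with mean position $\bar t=-D/2-m$.
3. Return along the negative real axis to $u=-\kappa D/2$.

These loops generate the braid group $B_{2n}$. Let $U_j$ be the Berry holonomy of the span of the $\Phi_b$ around the $j$th loop. We shall prove the following.

*Fix $m$, $n$, $L$ and $\omega$. There are constants $C,c>0$ such that, for all large $D$ and all allowed $N$ and $M$, the $\Phi_b$ are independent along the loops, and in this basis*

$$
\left\|U_j-e^{i\varphi}B_j\right\|\le Ce^{-cD},\qquad \varphi=2\pi s-\frac{\pi\bar t}{m},\qquad j=1,\dots,2n-1. \tag{7}
$$

Modulo $2\pi$, the second term of $\varphi$ is the Aharonov–Bohm phase of charge $1/2m$ around the $\bar t+M$ flux quanta below the helix. The first term comes from one rotation of the frame of a field of spin $s$.

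Below, $C$ and $c$ denote positive constants independent of $D$, $N$ and $M$.

## 3. Four Quasiholes

Consider first a single side tube at $w=0$. Put two quasiholes at $\pm u$ and one at each end of the main tube. The states are the two blocks of

$$
\langle A,\sigma|\;\prod_{i=1}^{N'}V(w_i)\;H(u)\,H(-u)\;e^{-iM\phi(0)/\sqrt m}\;|-A,\sigma\rangle,\qquad A\in\frac{1-m}2+m\mathbb N. \tag{8}
$$

Here $|q,\sigma\rangle$ is the spin field state with charge $q$. Neutrality requires $mN'=2A-1+M$, so $N'$ is **odd**.

*The blocks in which the pair at $\pm u$ fuses to $1$ and to $\psi$ are exactly orthogonal, even when evaluated at different values of $u$.*

To see this, let $J$ be the half-turn $w_i\to-w_i$. It is unitary because $\omega$ is even. The boson part of (8) is a product of powers of hyperbolic sines of coordinate differences. No exponential factor remains, because the end charges are opposite. The Ising part is covariant under $z\to1/z$. Hence $J$ acts on the two blocks by a matrix independent of $u$.

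Since $J$ acts only on the electron coordinates, it commutes with continuation from $u$ to $-u$. By (2), that continuation has different eigenvalues in the two channels. So $J$ is diagonal in the channel basis.

Now let $Z_L$ be the fusion sign of the left end with the quasihole at $-u$, and $Z_R$ that of the other two. The half-turn interchanges them, and $Z_LZ_R=(-1)^{N'}=-1$. Thus $J$ anticommutes with $Z_L$ and is not a scalar. The two channels belong to different eigenvalues of a unitary operator, which proves the assertion.

## 4. Conformal Field Theory: Framework

### 4.1 Sectors and sewing

Let $\mathcal F_q$ be the boson Fock space of charge $q$. Let $I_0$, $I_{1/2}$ and $I_{1/16}$ be the Ising modules. A tube carries one of the sectors

$$
{\rm NS}_q=\bigoplus_{k\in\mathbb Z}\mathcal F_{q+mk}\otimes I_{(k\bmod2)/2},\qquad
{\rm R}_q=\bigoplus_{k\in\mathbb Z}\mathcal F_{q+mk}\otimes I_{1/16}.
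$$

The label $q$ is defined modulo $2m$ for NS and modulo $m$ for R. Crossing a quasihole takes ${\rm NS}_q$ to ${\rm R}_{q+1/2}$. It takes ${\rm R}_q$ to either ${\rm NS}_{q+1/2}$ or ${\rm NS}_{q+1/2+m}$. The $n-1$ free choices make up the label $b$. The deep end of each side tube carries ${\rm NS}_0$.

On a tube, $V(w)=\sum_\lambda V_\lambda e^{\kappa\lambda w}$. The modes anticommute, and $V_\lambda$ raises $L_0$ by $\lambda$. We call a joint eigenvector of $Q$ and $L_0$ *homogeneous*. The joint eigenspaces are finite dimensional.

All our sectors are finite sums of modules for a unitary rational chiral algebra, the Ising algebra times a rank one lattice algebra. For such algebras conformal blocks factorize. Their sewing series converge absolutely and locally uniformly whenever the sewing is geometrically possible [18]. We use three standard consequences.

**(a)** Cutting the tubes and inserting complete sets of states expresses $\Phi_b$ through local blocks. Taking a Fourier coefficient around a tube inserts $V_\lambda$. This insertion can slide past a quasihole, where $\Phi_b$ is regular. The equality holds up to a common factor depending on the $\eta_a$, which returns to itself around our loops.

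**(b)** Any finite product of modes times $e^{-\epsilon L_0}$ is bounded, for every $\epsilon>0$. A local block $\mathcal B$, with its quasiholes in a compact set of distinct positions, satisfies $|\mathcal B(v_1,\dots)|\le C\prod_i\|R^{L_0}v_i\|$ for some $R$. Both bounds follow by sewing a block to its mirror image, which gives a convergent sum of squared matrix elements.

**(c)** Independent local blocks are independent at every configuration, since they are flat sections of a vector bundle.

### 4.2 Orbital weights

On an unbranched tube the orbital $\lambda$ has norm $n_\lambda={\rm const}\cdot e^{\kappa^2\lambda^2/2}$. Following [15], define

$$
K(t)=tL_0-\frac{t^2Q}{2m}+\frac{t^3}{6m}=\int_0^t\left[L_0-\frac{Q^2}{2m}+\frac{(Q-\tau)^2}{2m}\right]d\tau .
$$

Then $e^{\kappa^2K(\lambda)}V_\lambda e^{-\kappa^2K(\lambda)}=e^{\kappa^2\lambda^2/2}V_\lambda$.

A *cut* is a value of $t$ midway between two orbitals. To a set $I$ of occupied orbitals between cuts $t_1<t_2$ we assign

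$$
A_I=e^{-\kappa^2K(t_2)}\Big(\prod_{\lambda\in I}n_\lambda V_\lambda\Big)\,O\;e^{\kappa^2K(t_1)}, \tag{9}
$$

where $O$ is the product of any quasihole operators present. Products of consecutive $A_I$ telescope to the coefficients of the wavefunction.

When $O=1$, $A_I$ is a product of modes separated by factors $e^{-\kappa^2(K(t)-K(\tau))}$ with $t>\tau$. By (b) it is compact.

Shifting $Q$, $t$ and $\lambda$ together implements the change to a local gauge. A shift by $2m$ maps each sector to itself, so we call $2m$ orbitals a *period*.

A *core* is a piece of fixed length containing a junction, one or two quasiholes, or both. We work in its local gauge and take its length large enough. The outer factors in (9) then supply the damping required in (b), so its operators are bounded.

## 5. Long Tubes

### 5.1 Every state connects to the root pattern

Fix a sector with label $q$. Let $\Omega_k$ be its lowest state of charge $q_k=q+2mk$. Two modes with indices between $q_k$ and $q_{k+1}$ take $\Omega_k$ to a nonzero multiple of $\Omega_{k+1}$. The indices are

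$$
q_k+h,\quad q_k+h+m-1\quad({\rm NS}),\qquad\qquad q_k+\tfrac m2,\quad q_k+\tfrac{3m}2\quad({\rm R}).
$$

This is the root pattern. For $m=2$ it is $0110\ldots$ or $1010\ldots$.

*For every cut $t$ and every homogeneous $v\ne0$, some product of modes with all $\lambda>t$ takes $v$ to a nonzero multiple of some $\Omega_k$.*

Fix $k_0$ with $q_{k_0}>t$. For a cut $\tau\le t$, let $\mathcal N_\tau$ consist of the vectors annihilated by all bras $\langle\Omega_k|V_{\lambda_1}\cdots V_{\lambda_r}$ with $k\ge k_0$ and $\lambda_i>\tau$. We must show $\mathcal N_t=0$. We shall show that the $\mathcal N_\tau$ have zero intersection, and that $\mathcal N_\tau\subset\mathcal N_{\tau-1}$.

For the first point, write a homogeneous $v\ne0$ as $\sum_aP_a\otimes f_a$. The $P_a$ are independent polynomials in the boson creation operators, and the $f_a$ are nonzero Ising states. Up to a nonzero factor,

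$$
\langle\Omega_k|V(z_1)\cdots V(z_r)|v\rangle=\sum_aP_a(p_1,p_2,\dots)\,\langle\psi(z_1)\cdots\psi(z_r)f_a\rangle,\qquad p_l\propto\sum_iz_i^{-l}.
$$

Here $r$ can be any large integer of a fixed parity. Fuse all but $r_0$ of the electrons in pairs, using $\psi\psi\to1$. With enough pairs, the $p_l$ that occur are independent variables. If all these correlators vanished, we would have $\langle\psi(z_1)\cdots\psi(z_{r_0})f_a\rangle=0$ for every $r_0$ of that parity. This forces $f_a=0$, a contradiction.

For the second point, let $\mu$ be the orbital between $\tau-1$ and $\tau$. We have $V_\mu^2=0$, and $\mathcal N_\tau$ is stable under the modes with $\lambda>\tau$. So it suffices to show that $\alpha=\langle\Omega_k|V_\mu|v\rangle$ vanishes for homogeneous $v\in\mathcal N_\tau$.

Suppose $\alpha\ne0$. Let $\lambda_+$ be the largest index with $\langle\Omega_{k+1}|V_{\lambda_+}\ne0$. Put $a_i=1/z_i$, and write

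$$
\langle\Omega_{k+1}|V(z_1)V(z_2)V(z_3)|v\rangle=(z_1z_2z_3)^{\lambda_+}\,g(a_1,a_2,a_3).
$$

Then $g$ is a homogeneous antisymmetric polynomial. By the operator product expansion it is divisible by $\prod_{i<l}(a_i-a_l)^{m-1}$, and the quotient vanishes at $a_1=a_2=a_3$.

The term of lowest degree in $a_1,a_2$ in $(z_1z_2)^{-\lambda_+}\langle\Omega_{k+1}|V(z_1)V(z_2)$ is a nonzero multiple of $\pi(a_1,a_2)\langle\Omega_k|$, where

$$
\pi=(a_1-a_2)^{m-1}\quad({\rm NS}),\qquad\pi=(a_1-a_2)^{m-1}(a_1+a_2)\quad({\rm R}).
$$

Let $d=\deg\pi$ and $p=\lambda_+-\mu$. Our choice of $k_0$ gives $p>d$.

The polynomial $g$ has degree $p+d$, so no exponent in it exceeds $p$. Monomials with all exponents below $p$ are absent, because $v\in\mathcal N_\tau$. Therefore, up to a nonzero constant,

$$
g=a_3^p\,\pi(a_1,a_2)+a_1^p\,\pi(a_2,a_3)+a_2^p\,\pi(a_3,a_1). \tag{10}
$$

For $m=2$ this is the Vandermonde determinant times a Schur polynomial, up to sign. A Schur polynomial does not vanish at $(1,1,1)$. For $m\ge4$, setting $a_3=0$ leaves $a_1^pa_2^d-a_2^pa_1^d$, which has only a simple zero at $a_1=a_2$. Both cases contradict the vanishing properties of $g$. Hence $\alpha=0$, and the assertion follows.

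The same argument with the tube reversed shows that *modes with $\lambda<t$, acting on the $\Omega_k$ far to the left, produce all homogeneous states.*

### 5.2 The transfer operator

Let the bra and ket lie in the same sector, or in ${\rm NS}_q$ and ${\rm NS}_{q+m}$. Summing over the occupations of one period, and shifting back by $2m$, gives the map

$$
\mathcal E(\tau)=\sum_IA_I\,\tau\,A_I^\dagger .
$$

It acts on trace class operators $\tau$ that commute with $Q$. It is compact, because the finitely many $A_I$ are. It preserves the subspaces $[L_0,\tau]=\delta\tau$.

*For equal sectors there are a number $\Lambda>0$ and positive injective operators $\rho$ and $Y$, commuting with $Q$ and $L_0$, such that*

$$
\left\|\Lambda^{-k}\mathcal E^k(\tau)-\rho\,{\rm Tr}(Y\tau)\right\|_1\le Ce^{-ck}\|\tau\|_1. \tag{11}
$$

*In a given tube, $\Lambda$ depends only on whether the sector is NS or R. For the two different NS sectors, (11) holds with the term in $\rho$ omitted.*

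Take equal sectors first. Let $\chi$ be the state of the root pattern at our cut. One period can return $\chi$ to itself, so the spectral radius $\Lambda$ on the subspace $\delta=0$ is positive. The Krein–Rutman theorem gives nonzero positive $\rho$ and $Y$ in that subspace and its dual, with $\mathcal E\rho=\Lambda\rho$ and $\mathcal E^*Y=\Lambda Y$.

By Section 5.1, every homogeneous $v\ne0$ satisfies

$$
\mathcal E^k(|v\rangle\langle v|)\ge c_k|\chi\rangle\langle\chi|,\qquad c_k>0, \tag{12}
$$

for all large $k$. Thus $\rho$ dominates a multiple of $|\chi\rangle\langle\chi|$. Since the states reached from $\chi$ span every joint eigenspace, $\rho$ is injective. The same spanning property gives $\langle\chi|Y|\chi\rangle>0$, and then (12) shows that $Y$ is injective. We normalize ${\rm Tr}\,Y\rho=1$.

A change of $q$ is a shift of $Q$ and $t$. A change of cut permutes the one-orbital steps in $\mathcal E$ cyclically. Neither changes $\Lambda$, so we may rescale the $A_I$ to make $\Lambda=1$.

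Now use the norms $|v|=\|Y^{1/2}v\|$ and $|\tau|=\|Y^{1/2}\tau Y^{1/2}\|_1$, with the appropriate $Y$ on each side. Let $A$ run over the products of $k$ operators $A_I$. Then $\sum_A|Av|^2=|v|^2$.

For fixed $\delta$, a singular value decomposition in each finite block gives $\tau=\sum_i|v_i\rangle\langle v_i'|$. The vectors are homogeneous, and $|\tau|=\sum_i|v_i||v_i'|$. By Cauchy–Schwarz,

$$
|\mathcal E^k\tau|\le\sum_i\sum_A|Av_i|\,|Av_i'|\le|\tau|. \tag{13}
$$

Suppose $\delta\ne0$, as is automatic for different NS sectors. Then $v_1$ and $v_1'$ have the same charge but different energies. Choose $A$ to carry the one of higher energy through some $\Omega_l$. This $A$ annihilates the other, since no state of that charge lies below $\Omega_l$. So (13) is strict for some $k$.

Suppose instead that $\delta=0$, and that $\tau\ne0$ is Hermitian with ${\rm Tr}\,Y\tau=0$. Its decomposition contains both a positive and a negative term. By (12) their images partly cancel, so again $|\mathcal E^k\tau|<|\tau|$ for some $k$.

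Thus there is no eigenvalue of modulus at least one on the invariant subspace complementary to $\rho$. Indeed, (13) excludes modulus greater than one. For modulus one, an eigenvector with $\delta\ne0$ would have constant norm. The Hermitian parts of an eigenvector with $\delta=0$ would return arbitrarily close to themselves. Both contradict strict decrease. Since $\mathcal E$ is compact, its spectral radius on this subspace is less than one, and (11) follows.

## 6. 2n Quasiholes

### 6.1 Orbitals near a junction

On the branched surface the orbitals are not exactly orthogonal, and we must control the correction.

Let $\mu\in(0,1]$ be the distance from $t_k$ to the next orbital on its right. In the local gauge of junction $k$, define

$$
e_{k,r}(u)=\frac{(-\partial_u)^{r-1}}{(r-1)!}\,\frac{\kappa e^{\kappa\mu u}}{e^{\kappa u}-1},\qquad r\ge1 .
$$

Its principal part is $u^{-r}$, so it represents the side tube orbital $h-r$. Its Fourier series to the left of the junction contains only orbitals on the right, and conversely.

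The $e_{k,r}$ and the $e^{\kappa\lambda w}$ form a basis. Its dual basis consists of the pole coefficients and the Fourier coefficients, each of the latter taken in the part of the main tube where its orbital lies. By (a), the coefficients of $\Phi_b$ in this basis are contractions of the operators (9) with local blocks.

Divide each basis function by its Gaussian norm $n_\lambda$, and let $\Gamma$ be the overlap matrix. For a single junction,

$$
|\Gamma_{ab}-\delta_{ab}|\le Ce^{-c(d_a^2+d_b^2)}, \tag{14}
$$

where $d_a$ is the distance of orbital $a$ from the junction. To see this, note that different Fourier modes are orthogonal in each straight tube. The remaining contributions come from the neck, or from parts of a basis function outside its own tube. Before normalization these are bounded by $R^{d_a}$ in norm, and the normalization divides them by a Gaussian in $d_a$.

With several junctions, the corrections from each add. The remaining cross terms have trace norm $O(e^{-cD^2})$, since a function $e_{k,r}$ has Gaussian decay toward the other junctions.

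Let $\Gamma_*$ retain, for each junction, only its own correction among the orbitals within $D/8$ of it. Then $\|\Gamma-\Gamma_*\|_1\le Ce^{-cD^2}$.

The many-electron inner product is given by $\hat\Gamma=\bigoplus_N\Gamma^{\wedge N}$. For fermions,

$$
\|\hat\Gamma-\hat\Gamma_*\|\le\|\Gamma-\Gamma_*\|_1\;e^{\|\Gamma-1\|_1+\|\Gamma_*-1\|_1}\le Ce^{-cD^2}. \tag{15}
$$

For one junction, $\Gamma$ is positive and differs from the identity by a trace class operator. It is injective, because the coefficient functionals are continuous. Its eigenvalues below one therefore have a positive product, and this lower bound survives truncation. Hence

$$
c\le\hat\Gamma_*\le C, \tag{16}
$$

and $\hat\Gamma_*$ is a product of one factor per junction.

### 6.2 Factorization of the overlaps

Fix $j$ and consider $G_{b'b}(u',u)=\langle\Phi_{b'}(u')|\Phi_b(u)\rangle$. We take $u,u'$ in a small disc of fixed radius about any point of the loop. In the side tube, the radius and all derivatives refer to $w'$.

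Call the part of the surface within $5D/8$ of junction $j$ the *local region*. It contains the moving pair throughout. The other pieces of the surface are the $D/8$-neighborhoods of the other junctions, and cores around the resting quasiholes. The stretches joining these pieces to each other and to the ends have length at least $D/4-O(1)$.

Suppose first that $\Gamma=1$. Summing over occupations turns each piece into a composition of cores and powers of $\mathcal E$. The signs from reordering fermions depend only on the numbers of electrons in the pieces. These agree in bra and ket, so the signs cancel.

Divide each $\mathcal E$ by its $\Lambda$, and refer each core to its local gauge. This extracts a factor $\overline{f(u')}f(u)$, with $f$ holomorphic and nonzero on the disc. The factor is the same for all $b$, because whether a stretch is NS or R does not depend on $b$. By (b) and (11), what remains of each piece is a uniformly bounded map of trace class operators.

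Now restore $\Gamma$. Given incoming states of definite charge, a piece produces a vector in its Fock space tensored with its outgoing sector. The bound just found controls the norm of this vector. Inserting a bounded Fock space operator between two such vectors therefore leaves the map bounded. By (15) we may replace $\hat\Gamma$ by $\hat\Gamma_*$, and by (16) the pieces remain uniformly bounded.

Finally, apply (11) to every long stretch. Let $\beta$ denote the NS labels outside the local region. Entries with different $\beta$ are exponentially small, and we obtain

$$
G(u',u)=\overline{f(u')}f(u)\left[\bigoplus_\beta c_\beta\,\mathcal G_\beta(u',u)+O(e^{-cD})\right]. \tag{17}
$$

Here $\mathcal G_\beta$ is the local region contracted with $\rho$ on its two incoming tubes and with $Y$ on its outgoing tube. It is a number for odd $j$. For even $j$ it is a $2\times2$ matrix, independent of $\beta$.

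*Both $c_\beta$ and $\mathcal G_\beta(u,u)$ are bounded above and below, uniformly along the loop.*

The upper bounds have been shown. For the lower bounds, (16) allows us to take $\Gamma=1$. The fixed points $\rho$ and $Y$ then pass unchanged through empty stretches. A core contracted with injective positive operators gives a positive definite form on its blocks, by (c). This treats $c_\beta$. By continuity, it also treats $\mathcal G_\beta$ while the pair stays within any fixed distance of the junction.

When the pair is farther away, apply (11) to the stretches between it and the junction. Up to a small error, $\mathcal G_\beta$ becomes diagonal in their labels. Its entries are products of positive core factors drawn from compact families, so the bound is uniform.

In particular the $\Phi_b$ are independent, and they span the space (1), multiplied by the one-electron factors in (6).

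## 7. Spinor Structure

The $\Phi_b$ are holomorphic in $u$. Parallel transport of a coefficient vector is therefore governed by

$$
d\mathbf c=-\mathcal A\,\mathbf c\,du,\qquad\mathcal A=G^{-1}\partial_uG\big|_{u'=u}.
$$

By Cauchy's estimate, (17) determines $\mathcal A$ up to $O(e^{-cD})$.

### 7.1 The approach

We claim that along the loop

$$
[\mathcal A,Z_j]=O(e^{-cD}). \tag{18}
$$

For odd $j$ this is immediate. Both $Z_j$ and the leading term of (17) are diagonal in $\beta$.

For even $j$ we use the spacing (3), which gives $t_j\equiv(j+m)/2\pmod m$. In the local gauge, the sectors to the left and right of the local region are

$$
{\rm R}_{(j-1)/2-t_j}={\rm R}_{(m-1)/2},\qquad{\rm R}_{(j+1)/2-t_j}={\rm R}_{(1-m)/2}.
$$

These are exactly the sectors of the four-quasihole system (8). Take $A\ge D$ there. The argument of Section 6 gives (17) for that system too, with the same matrix $\mathcal G$.

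By Section 3, the overlap matrix of that system is exactly diagonal in the channel of the moving pair. So the off-diagonal entries of $\mathcal G(u',u)$ in this basis are $O(e^{-cD})$, and (18) follows.

Let $P$ be the transport matrix for step 1, or for an initial part of it. Transport preserves the inner product, and $G/|f|^2$ is bounded above and below. Thus $P$ is a scalar times a matrix of uniformly bounded condition number. Integrating (18) over a path of length $O(D)$ gives, after decreasing $c$,

$$
P^{-1}Z_jP=Z_j+O(e^{-cD}). \tag{19}
$$

### 7.2 The half-turn

Step 2 and the first period of step 3 form a closed loop of unordered configurations. The rest of step 3 retraces step 1.

On this small loop we also apply (11) between the pair and the junction. Then $G$ is diagonal in $\beta$ and in the pair channel $\varepsilon$, up to $O(e^{-cD})$. We use the blocks in the coordinate $w'$, which differ from the previous ones by a constant times $u^{2s}$.

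Let $H_\varepsilon(w')$ be the operator of the antipodal pair. It raises $Q$ by one, and

$$
H_\varepsilon(w')=e^{\kappa'w'L_0}H_\varepsilon(0)\,e^{-\kappa'w'L_0}.
$$

Since $\rho$ and $Y$ commute with $L_0$, the diagonal entries of $G$ do not depend on $y'$. The definition of $K$ gives

$$
e^{-\kappa'^2K(t')}H_\varepsilon(\kappa't')\,e^{\kappa'^2K(t')}=e^{x'^2/2m}H_\varepsilon(0).
$$

Moving the pair by one period exchanges a period above it for a period below it. Both are of NS type, so they have the same $\Lambda$. Up to constants, the diagonal entries are therefore

$$
g_\varepsilon(x')=e^{x'^2/m}\,p_\varepsilon(x'),\qquad p_\varepsilon(x'+2m\kappa')=p_\varepsilon(x')>0. \tag{20}
$$

We do not know the functions $p_\varepsilon$, and the helix was chosen so that we need not. In

$$
\int\partial_{w'}\log g_\varepsilon\;dw'=\frac12\int(\log g_\varepsilon)'\,(dx'+i\,dy'),
$$

the real part vanishes because $x'$ returns to its initial value. The imaginary part comes only from the helix, where $dy'/dx'$ is constant and $x'$ covers one period. There $(\log p_\varepsilon)'$ integrates to zero. What remains is

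$$
\frac i2\cdot\frac{L'}2\cdot\frac{2\kappa'\bar t}{m}=\frac{i\pi\bar t}{m},
$$

for both channels.

Meanwhile the blocks undergo the monodromy $B_j$, and $u^{2s}$ acquires the factor $e^{2\pi is}$. The holonomy of the small loop is thus $e^{i\varphi}B_j+O(e^{-cD})$. Since $B_j$ is a function of $Z_j$, (19) gives

$$
U_j=P^{-1}\left(e^{i\varphi}B_j+O(e^{-cD})\right)P=e^{i\varphi}B_j+O(e^{-cD}).
$$

This proves (7).

Each $U_j$ preserves $G$, and the $B_j$ act irreducibly. Normalize the blocks so that the $B_j$ are unitary. It follows that *at the base configuration the conformal blocks are orthonormal, up to a common factor and an error $O(e^{-cD})$.*

### 7.3 Heuristic interpretation

For $m=2$ and even $j$, the fluid between the two quasiholes shows either the pattern $0110\ldots$ or its translate $1001\ldots$. The spacing (3) places the junction where a half-turn interchanges these two patterns. The fusion channels of the pair are their even and odd combinations, so the junction acts as a beam splitter balanced by symmetry. The side tube then supplies the relative phase $i$ between the channels. The density wave in that tube would spoil this phase, but the helix averages it away.

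## 8. Discussion

### 8.1 The role of the symmetry

The evenness of $\omega$ and the value of $D$ modulo $m$ enter only through (18), for even $j$. Without them, each $U_j$ is still conjugate to $e^{i\varphi}B_j$ up to an exponentially small error. The symmetry fixes the relative orientation of the eigenspaces of neighboring interchanges, which is the non-Abelian content of the result.

The straight approach path is not essential either. The argument needs only that the pair stay at $X_j\mp u$, that the path have length $O(D)$ and run through the same compact families of cores, and that it be retraced.

### 8.2 What remains open

Equation (7) concerns a specified family of paths on a specified family of surfaces. It does not show that the holonomy is unchanged by general deformations of the path, and so it does not prove the conjecture of [3] in the plane. The rate $c$ is positive for all circumferences, but we have not estimated it. We have also treated only the model wavefunctions, not their stability under changes of the Hamiltonian.

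The result does remove the freedom in the answer. Suppose that transport on these surfaces becomes independent of the path, up to a phase, when the tubes are wide and the quasiholes far apart. Since (7) holds at every width, the resulting statistics can only be the spinor statistics of Nayak and Wilczek.

## References

1. D. Arovas, J. R. Schrieffer and F. Wilczek, Phys. Rev. Lett. **53** (1984) 722.
2. G. Moore and N. Read, Nucl. Phys. **B360** (1991) 362.
3. C. Nayak and F. Wilczek, Nucl. Phys. **B479** (1996) 529, cond-mat/9605145.
4. N. Read and E. Rezayi, Phys. Rev. B **54** (1996) 16864.
5. E. Ardonne and G. Sierra, *Chiral correlators of the Ising conformal field theory*, arXiv:1008.2863.
6. P. Bonderson, V. Gurarie and C. Nayak, Phys. Rev. B **83** (2011) 075303.
7. D. A. Ivanov, Phys. Rev. Lett. **86** (2001) 268.
8. V. Gurarie and C. Nayak, Nucl. Phys. **B506** (1997) 685.
9. E. V. Herland, E. Babaev, P. Bonderson, V. Gurarie, C. Nayak and A. Sudbø, Phys. Rev. B **85** (2012) 024520.
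10. N. Read, Phys. Rev. B **79** (2009) 045308.
11. A. Seidel, Phys. Rev. Lett. **101** (2008) 196802.
12. Y. Tserkovnyak and S. H. Simon, cond-mat/0209650; Y.-L. Wu, B. Estienne, N. Regnault and B. A. Bernevig, arXiv:1405.1720; T.-T. Wang et al., arXiv:2608.17424.
13. A. Seidel and X. Tang, *A spectator-oscillator proof of a spectral gap for the bosonic Moore–Read parent Hamiltonian*, arXiv:2612.41373.
14. J. Alicea, Y. Oreg, G. Refael, F. von Oppen and M. P. A. Fisher, Nature Phys. **7** (2011) 412.
15. M. P. Zaletel and R. S. K. Mong, arXiv:1208.4862; B. Estienne, N. Regnault and B. A. Bernevig, arXiv:1311.2936.
16. S. Jansen, E. H. Lieb and R. Seiler, Commun. Math. Phys. **285** (2009) 503; S. Schraven and S. Warzel, arXiv:2601.12165.
17. D. E. Evans and R. Høegh-Krohn, J. London Math. Soc. **17** (1978) 345.
18. B. Gui, *Convergence of sewing conformal blocks*, arXiv:2011.07450, Sections 11–13; see also G. Moore and N. Seiberg, Commun. Math. Phys. **123** (1989) 177.
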